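\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\hH}{\widehat H}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\can}{\mathrm{can}}

\begin{document}
\title[]{\textbf{THE ARITHMETIC HILBERT FUNCTION AND THE HEIGHT: A UNIFORM HILBERT--SAMUEL THEOREM}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an arithmetic Hilbert--Samuel formula which is uniform in the variety. It holds in every degree $D$ for every reduced equidimensional subvariety $X$ of projective space over a number field, and its error term depends only on the degree and the height of $X$ and on the ambient dimension. In particular the asymptotic formula is valid as soon as $D/\deg X\to\infty$, which is the best possible range. Uniform lower bounds with the correct main term were known for hypersurfaces. We also obtain such a formula for the normalized height, and an effective form of Zhang's lower bound for the essential minimum with no loss in the constant.
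\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The arithmetic Hilbert--Samuel theorem of Gillet and Soul\'e \cite{GS} identifies the height of a variety with the leading coefficient of an arithmetic Hilbert function. Let $X\subset\PP^n$ be a variety of dimension $d$ and degree $\delta$ over a number field, and let $h(X)$ be its Faltings height. Write $\hH_X(D)$ for the Arakelov degree of the lattice of forms of degree $D$ modulo the ideal of $X$. In the version due to Randriambololona \cite{Ra} (see also \cite{AB,Z1}) the theorem reads
\[
 \hH_X(D)=\frac{h(X)}{(d+1)!}D^{d+1}+o(D^{d+1}).
\]
The error term depends on $X$ in an unspecified way. This limits the use of the formula in Diophantine approximation and in the determinant method, where $X$ and $D$ vary together.

For the ordinary Hilbert function there is no such difficulty. By the bounds of Chardin \cite{Cha} and Sombra \cite{So} it equals $\delta D^d/d!$ up to a relative error $O(\delta/D)$.

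On the arithmetic side, explicit upper bounds with the correct leading term were found by Yuan and Zhang \cite{YZ} and by Chen \cite{Ch2}. Lower bounds have proved harder. The bound of David and Philippon \cite{DP}, as reformulated by Chen \cite{Ch1}, has the constant $d!/(2d+2)^{d+1}$ where the asymptotic formula has $1/(d+1)$, and it loses a further term of order $\delta D^{d+1}$. Massold \cite{Ma} proves a bound of the form $(c\,h(X)-c'\delta)D^{d+1}$ and leaves the sharp estimate open. Liu \cite{Li} obtains the optimal dominant term for hypersurfaces.

This leaves the problem of a uniform two-sided estimate with the exact main term for arbitrary varieties. We solve it here. For all $X$ and all $D\ge1$ we prove (cf.\ Theorem \ref{main})
\[
 \hH_X(D)=\frac{h(X)}{(d+1)!}D^{d+1}-\frac{\delta}{4(d-1)!}D^d\log D
 +O\bigl(\delta D^d(h(X)+\delta\Lambda)\bigr),
\]
where $\Lambda=\log^+\min(\delta,D/\delta)$ and the implied constant depends only on $n$. No hypothesis is made on the singularities of $X$ or on its reductions. The term $\delta D^dh(X)$ cannot be improved. The term containing $\Lambda$ occurs only in the lower bound, and we do not know whether it is needed. It follows that the Hilbert--Samuel formula holds uniformly in the optimal range $D/\delta\to\infty$ (cf.\ Corollary \ref{range}). We prove a similar formula for the normalized height (cf.\ Theorem \ref{canonical}). There the asymptotic formula was a question of Philippon and Sombra \cite{PS}, answered by Hajli \cite{Ha} with an error $o(D^{d+1})$ for fixed $X$.

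The proof deforms the Fubini--Study metric to the pull-back of a metric by a linear projection. As in the work of Berman and Boucksom \cite{BB}, the derivative of the Arakelov degree is an integral against a Bergman measure, and that of the height is an integral against a Monge--Amp\`ere measure. We compare them without asymptotic expansions: on any variety the first measure is bounded pointwise by the second, and their masses almost agree. To pass from $L^2$-norms to quotient norms we use an interpolation formula of the type introduced by Berndtsson \cite{Be}.

Section 1 fixes the notation and Section 2 reviews Chow forms and projections. Section 3 compares the various norms, and Section 4 carries out the deformation. The main theorem is proved in Section 5, and Section 6 treats the normalized height.

\section{Preliminaries on lattices, Hilbert functions and analytic sets}
Throughout, $1\le d<n$ and $X\subset\PP^n$ is a reduced closed subscheme of pure dimension $d$ and degree $\delta$, over a number field $K$ or over $\C$. The letter $C$ and the symbol $O$ refer to constants depending only on $n$. We put
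\[
 N=N_D=\binom{D+d}{d},\qquad \Lambda=\log^+\min(\delta,D/\delta).
\]
The Euclidean norm of a vector, a linear form or a tuple of linear forms is written $|\cdot|$. For a complex polynomial $g$, the sum of the absolute values of its coefficients is written $L(g)$.

\subsection{Hermitian lattices}
A hermitian lattice is a projective $\OK$-module of finite rank with a conjugation invariant family of hermitian norms, indexed by the embeddings $\sigma:K\to\C$. We write $\adeg$ for the Arakelov degree divided by $[K:\mathbb Q]$, and $\langle\,\cdot\,\rangle$ for the mean over all $\sigma$.

\begin{lemma}\label{slope}
Let $\varphi:E\to E'$ be an injective $\OK$-linear map of hermitian lattices, of norm at most $e^{c_\sigma}$ at $\sigma$. Suppose that $E'_K$ is spanned by elements of $E'$ all of whose norms are at most $e^b$. Then
\[
 \adeg E\le\adeg E'+\langle c_\sigma\rangle\rk E+b\,(\rk E'-\rk E).
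\]
\end{lemma}
\begin{proof}
Choose among these elements a basis of a complement of $\varphi(E)_K$. The exterior product with it gives a non-zero map $\det E\to\det E'$, whose norms are bounded by Hadamard's inequality.
\end{proof}

\subsection{Norms on the coordinate ring}
Let $R=\bigoplus R_D$ be the homogeneous coordinate ring of $X$. Over $\C$ we give the forms of degree $D$ the Bombieri norm
\[
 \Bigl\|\sum c_\alpha x^\alpha\Bigr\|^2=\sum|c_\alpha|^2\,\alpha!/D!,
\]
and we write $\|\cdot\|$ also for the quotient norm on $R_D$. One has $|P(x)|\le\|P\|\,|x|^D$, and multiplication by a monomial does not increase the norm.

A \emph{weight of level $k$} is a function $\Phi=\Psi^{1/k}$, where $\Psi=\sum|p_i|^2$ and the $p_i$ are forms of degree $k$ without common zero on $X$. It is \emph{definite} if the $p_i$ span all forms of degree $k$. We put
\[
 \omega_\Phi=\frac{i}{2\pi}\partial\bar\partial\log\Phi,\qquad
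 \|s\|_\Phi^2=N\int_X|s|^2\,\Phi^{-D}\,\omega_\Phi^d\quad(s\in R_D).
\]
Then $\int_X\omega_\Phi^d=\delta$. For $\Phi=|x|^2$ we write $\omega$ and $\|\cdot\|_X$. If $X$ is linear, $\|\cdot\|_X=\|\cdot\|$.

\subsection{Arithmetic Hilbert functions}
For $X$ over $K$, let $\cR$ be the image of $\OK[x_0,\dots,x_n]$ in $R$ and let $\cX=\operatorname{Proj}\cR$. We define
\[
 \hH_X(D)=\adeg(\cR_D,\|\cdot\|),\qquad \hH'_X(D)=\adeg(\cR_D,\|\cdot\|_X).
\]
The height $h=h(X)$ is the arithmetic degree of $\widehat c_1(\overline{\mathcal O(1)})^{d+1}$ on $\cX$ for the Fubini--Study metric, divided by $[K:\mathbb Q]$. All three numbers are invariant under finite extensions of $K$. By \cite[Theorem 5.2.3]{BGS},
\begin{equation}\label{hlow}
 h\ge\delta\sigma_d\ge\frac\delta2,\qquad\text{where }\ \sigma_d=h(\PP^d)=\frac{d+1}2\sum_{j=2}^{d+1}\frac1j .
\end{equation}
We use this freely to absorb $O(\delta)$ into $O(h)$.

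The arithmetic Hilbert function of $\PP^d$ is
\begin{equation}\label{Pi}
 \Pi(D)=\frac12\sum_{|\alpha|=D}\log\frac{D!}{\alpha!}
 =\frac{\sigma_d}{(d+1)!}D^{d+1}-\frac{D^d\log D}{4(d-1)!}+O(D^d).
\end{equation}
Indeed, Stirling's formula gives
\[
 \log\frac{D!}{\alpha!}=-\sum_i\alpha_i\log\frac{\alpha_i}D-\frac d2\log D+O\Bigl(1+\sum_i\log\frac{D+1}{\alpha_i+1}\Bigr).
\]
The error terms add up to $O(D^d)$. The first terms form a Riemann sum, which equals $-\frac{d+1}{(d-1)!}D^{d+1}\int_0^1(1-x)^{d-1}x\log x\,dx+O(D^d)$.

\subsection{Analytic sets}
Let $\beta=\frac i{2\pi}\partial\bar\partial|z|^2$ on $\C^m$, and let $Y\subset\C^m$ be a closed analytic set of pure dimension $q$. The current $[Y]$ is closed. If $Y$ is algebraic of degree $\delta$, then
\begin{equation}\label{vol}
 \int_{Y\cap B(z,\rho)}\beta^q\le\delta\rho^{2q}
\end{equation}
for every ball. If $0\in Y$ and $g$ is locally on $Y$ the squared modulus of a holomorphic function, then
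\begin{equation}\label{mean}
 \int_{Y\cap B(0,\rho)}g\,\beta^q\ge g(0)\rho^{2q}.
\end{equation}
Both follow from the monotonicity in $\rho$ of $\rho^{-2q}$ times the left hand side. For \eqref{vol} this is Lelong's theorem, and for \eqref{mean} it is its extension by Skoda \cite{Sk} to positive plurisubharmonic currents such as $g[Y]$.

If $p$ is a homogeneous polynomial map of degree $q$ from $\C^m$ to a hermitian space, then
\begin{equation}\label{mahler}
 \sup_{|z|=1}\log\|p(z)\|\le\int_{|z|=1}\log\|p(z)\|+\frac q2\sum_{j<m}\frac1j,
\end{equation}
for the invariant probability measure. The scalar case is \cite[(1.4.10)]{BGS}, and the general case follows by composing with a linear form.

Finally let $\widehat X\subset\C^{n+1}$ be the cone over $X$ and put $dV=\beta^{d+1}/(d+1)!$. If $g(cx)=|c|^{2q}g(x)$, polar coordinates give
\begin{equation}\label{polar}
 \int_{\widehat X}g\,e^{-|x|^2}dV=q!\,N_q\int_Xg\,|x|^{-2q}\,\omega^d .
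\end{equation}

\section{Review of the Chow form and of linear projections}
\subsection{The Chow form and the height}
The Chow form $F(u_0,\dots,u_d)$ of $X$ is a form of degree $\delta$ in $u_0\wedge\dots\wedge u_d$. It vanishes exactly when the linear forms $u_i$ have a common zero on $X$. Over $\C$ put
\[
 m(F)=\EE\log|F(\ell_0,\dots,\ell_d)|-\delta\,\EE\log|\det G|,
\]
where the linear forms $\ell_i$ and the square matrix $G$ of size $d+1$ have independent standard complex Gaussian coefficients. If $X$ is defined over $K$ and the coefficients of $F$ generate $\OK$, then
\begin{equation}\label{height}
 h=\langle m(\sigma F)\rangle+\delta\sigma_d .
\end{equation}
This is the formula of Philippon and Soul\'e \cite[\S4.3]{BGS}. The constant is read off from a coordinate subspace.

Let $u_0,\dots,u_d$ be complex linear forms with $\sum|u_i|^2\le1$ and $F(u_0,\dots,u_d)\ne0$. For $0\le t\le1$ put
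\begin{equation}\label{path}
 \Phi_t(x)=(1-t)\sum_{i=0}^d|u_i(x)|^2+t|x|^2 .
\end{equation}
These weights are definite for $t>0$, and $\Phi_1-\Phi_0$ is a semipositive hermitian form. For any path of weights we write
\[
 \omega_t=\omega_{\Phi_t},\qquad\dot\phi_t=\partial_t\log\Phi_t,\qquad E(t)=\int_X\dot\phi_t\,\omega_t^d .
\]
The next lemma is a case of the known variation formula for the Chow norm (cf.\ \cite{Z2}).

\begin{lemma}\label{energy}
The number $\lambda(u):=m(F)-\log|F(u_0,\dots,u_d)|$ equals $\frac{d+1}2\int_0^1E(t)\,dt$. In particular $\lambda(u)\ge0$.
\end{lemma}
\begin{proof}
Let $\ell_0,\dots,\ell_d$ be independent Gaussian linear forms with $\EE|\ell_i(x)|^2=\Phi_{t_i}(x)$, and put $\mu(t_0,\dots,t_d)=\EE\log|F(\ell_0,\dots,\ell_d)|$. This function is symmetric. As a function of $\ell_0$, the form $F$ is proportional to $\prod\ell_0(x)$, where $x$ runs through the $\delta$ common zeros of $\ell_1,\dots,\ell_d$ on $X$. Crofton's formula therefore gives
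\[
 \mu(t,t_1,\dots,t_d)-\mu(t',t_1,\dots,t_d)=\frac12\int_X\log\frac{\Phi_t}{\Phi_{t'}}\ \omega_{t_1}\wedge\dots\wedge\omega_{t_d}.
\]
Hence $\mu(t,\dots,t)$ has derivative $\frac{d+1}2E(t)$. For $t=0$ we have $\ell_i=\sum G_{ij}u_j$, so $F(\ell_0,\dots,\ell_d)=(\det G)^\delta F(u_0,\dots,u_d)$.
\end{proof}

\subsection{The projection to a hypersurface}
Let $u=(u_0,\dots,u_{d+1})$ be a tuple of linear forms, and let $y=(y',y_{d+1})$ be coordinates on $\C^{d+2}$. The form
\[
 f_u(y)=F\Bigl(\sum_i(-1)^{d+1-i}y_i\;u_0\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_{d+1}\Bigr)
\]
has degree $\delta$. It vanishes at $y\neq0$ if and only if $u(x)\in\C y$ for some $x\in X$. The coefficient of $y_{d+1}^\delta$ is $a(u):=F(u_0,\dots,u_d)$, and
\begin{equation}\label{fu}
 f_u(y',1)=F(u_0-y_0u_{d+1},\dots,u_d-y_du_{d+1}).
\end{equation}
By Lemma \ref{energy} we have $|F|\le e^{m(F)}$ on the unit ball. So Cauchy's inequalities give
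\begin{equation}\label{Lf}
 L(f_u)\le C^\delta e^{m(F)}\qquad\text{for }|u|\le n+1 .
\end{equation}

Let $\Delta_u(y')$ be the discriminant of $f_u$ with respect to $y_{d+1}$. It is a form of degree $\delta(\delta-1)$. We call $u$ \emph{admissible} if $a(u)\neq0$ and $\Delta_u\ne0$. In this case $(u_0,\dots,u_d):\widehat X\to\C^{d+1}$ is finite of degree $\delta$, and $u_{d+1}$ maps the fibre over a general point $y'$ bijectively onto the roots of $f_u(y',\cdot)$. Admissibility is a Zariski open condition. It is non-empty because $X$ is reduced: it suffices that $u_{d+1}$ separates the $\delta$ points of one such fibre.

For $D\ge2\delta$ put
\[
 M=\binom{D-\delta+d+1}{d+1},\qquad r=r_D=\sum_{j=0}^{\delta-1}N_{D-j}.
\]
These are the dimensions of $\C[y]_{D-\delta}$ and, if $f_u\ne0$, of $(\C[y]/f_u)_D$. We have
\begin{equation}\label{ranks}
 M=\frac{D^{d+1}}{(d+1)!}+O(\delta D^d),\qquad 0\le\delta-\frac rN\le\frac{d\,\delta^2}D .
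\end{equation}
When $f_u\neq0$, the monomial bases and the exact sequence
\[
 0\to\C[y]_{D-\delta}\xrightarrow{\,f_u\,}\C[y]_D\to(\C[y]/f_u)_D\to0
\]
single out a generator of $\det(\C[y]/f_u)_D$. Let $\mathbf e_D(u)\in\bigwedge^rR_D$ be its image under $y_i\mapsto u_i$. Let $\mathbf v_D(u)\in\bigwedge^rR_D$ be the exterior product of the monomials $u^\alpha$ with $|\alpha|=D$ and $\alpha_{d+1}<\delta$. It is non-zero for admissible $u$.

\begin{lemma}\label{covariant}
One has $\mathbf v_D(u)=\pm a(u)^M\mathbf e_D(u)$, and $\mathbf e_D$ extends to a homogeneous polynomial map of degree $O(\delta^2D^d)$.
\end{lemma}
\begin{proof}
Multiplication by $f_u$, followed by the projection onto the span of the monomials divisible by $y_{d+1}^\delta$, has a triangular matrix with diagonal entries $a(u)$. This gives the formula.

The map $\mathbf e_D$ is regular where $f_u\ne0$. If $f_u=0$, then $u_0,\dots,u_{d+1}$ have a common zero on $X$, which is a condition of codimension at least two. So $\mathbf e_D$ is a polynomial. Its degree is $rD-(d+1)\delta M$, which is $O(\delta^2D^d)$ by \eqref{ranks}.
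\end{proof}

\section{The comparison between the norms}
In this section and the next, $X$ is defined over $\C$.

\subsection{A pointwise bound}
\begin{lemma}\label{bergman}
Let $\Phi$ be a definite weight of level $k$. For $s\in R_D$ one has everywhere on $X$
\[
 |s|^2\Phi^{-D}\le\|s\|_\Phi^2\prod_{i=1}^d\frac{D+ik}{D+i}.
\]
\end{lemma}
\begin{proof}
Fix $x\in X$. Write $\Phi^k=\sum|p_i|^2$, where $p_0,p_1,\dots$ is a basis of the forms of degree $k$ with $p_i(x)=0$ for $i\ge1$. The functions $z_i=p_i/p_0$ identify $X\setminus\{p_0=0\}$ with a closed analytic set $Y$, and $x$ with the origin.

On any complex $d$-plane, the form $k\omega_\Phi=\frac i{2\pi}\partial\bar\partial\log(1+|z|^2)$ has, relative to $\beta$, $d-1$ eigenvalues equal to $(1+|z|^2)^{-1}$. The last eigenvalue is at least $(1+|z|^2)^{-2}$. Thus
\begin{equation}\label{omegabeta}
 k^d\omega_\Phi^d\ge(1+|z|^2)^{-d-1}\beta^d\quad\text{on }Y.
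\end{equation}
Put $q=D/k$ and $g=|s|^2|p_0|^{-2q}$. By \eqref{mean} and integration by parts in the radius,
\begin{align*}
 k^d\int_X|s|^2\Phi^{-D}\omega_\Phi^d&\ge\int_Y\frac{g\,\beta^d}{(1+|z|^2)^{q+d+1}}\\
 &\ge g(0)\int_0^\infty\frac{d(\rho^d)}{(1+\rho)^{q+d+1}}=\frac{d!\,g(0)}{(q+1)\cdots(q+d)} .\qedhere
\end{align*}
\end{proof}

Let $V\subset R_D$ be a subspace with a $\|\cdot\|_\Phi$-orthonormal basis $(s_i)$. Its \emph{Bergman function} $B=\sum|s_i|^2\Phi^{-D}$ is the maximum of $|s|^2\Phi^{-D}$ over the unit sphere of $V$. For a definite weight of level one we get
\begin{equation}\label{B}
 0\le B\le1,\qquad\int_X(1-B)\,\omega_\Phi^d=\delta-\frac{\dim V}N .
\end{equation}
In particular we recover Chardin's bound $\dim R_D\le\delta N$.

\subsection{An interpolation formula}
Let $u_0,\dots,u_d$ be linear forms, and let $g_{d+1},\dots,g_n$ be forms of degree $\delta$ which vanish on $X$. Put
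\[
 J=\det\frac{\partial(u_0,\dots,u_d,g_{d+1},\dots,g_n)}{\partial(x_0,\dots,x_n)},\qquad
 \Gamma=\prod_i|u_i|\prod_jL(g_j).
\]
The form $J$ has degree $\nu=(n-d)(\delta-1)$. With a dot for the standard bilinear product, the vectors $\gamma_j(z,\zeta)=\int_0^1\nabla g_j(tz+(1-t)\zeta)\,dt$ satisfy
\[
 \gamma_j\cdot(z-\zeta)=g_j(z)-g_j(\zeta).
\]
Their entries are forms of degree $\delta-1$ in $(z,\zeta)$, for which $L\le\delta L(g_j)$.

Let $\xi\in\C^{n+1}$ be a further variable. Let $\Theta$ be the $(d+1)$-form in $d\xi$ whose value on $v_0,\dots,v_d$ is $\det(v_0,\dots,v_d,\gamma_{d+1},\dots,\gamma_n)$. For $s\in R_D$ consider the holomorphic form in $(\zeta,\xi)$
\[
 \Xi_z=s(\zeta)\,e^{\xi\cdot(z-\zeta)}\,du_0(\zeta)\wedge\dots\wedge du_d(\zeta)\wedge\Theta .
\]

\begin{lemma}[cf.\ \cite{Be}]\label{formula}
There is a constant $c_d\neq0$ with the following property. Let $z$ be a smooth point of $\widehat X$. Let $\xi=\xi(\zeta)$ be polynomial in $\zeta$ and $\bar\zeta$, such that $\operatorname{Re}\xi\cdot(z-\zeta)+\frac12|\zeta|^2$ is bounded above. Then
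\[
 \int_{\widehat X}\xi^*\Xi_z=c_d\,J(z)s(z).
\]
\end{lemma}
\begin{proof}
We first show that $\Xi_z$ is closed on $\widehat X_{\rm reg}\times\C^{n+1}$. As it has top degree in $\zeta$, it suffices that $((z-\zeta)\cdot d\xi)\wedge\Theta=0$. For fixed $\zeta$, the form $\Theta$ is either zero or pulled back from the $(d+1)$-dimensional quotient of $\C^{n+1}$ by the $\gamma_j$. The linear form $(z-\zeta)\cdot\xi$ descends to this quotient, because $g_j(z)=g_j(\zeta)=0$. So the product vanishes.

The allowed maps $\xi$ form a convex set, and the integrands have Gaussian decay. By the homotopy formula and Stokes' theorem on $\widehat X$, the integral is independent of $\xi$.

Let $\tau_0,\dots,\tau_d$ be an orthonormal basis of $T_\zeta\widehat X$, and put
\[
 \kappa(z,\zeta)=\det\bigl(u_i(\tau_l)\bigr)\det(\bar\tau_0,\dots,\bar\tau_d,\gamma_{d+1},\dots,\gamma_n).
\]
If $\xi-T\bar\zeta$ is constant, then on $\widehat X_{\rm reg}$
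\begin{equation}\label{kernel}
 \xi^*\Xi_z=c_d\,T^{d+1}s(\zeta)\,\kappa(z,\zeta)\,e^{\xi\cdot(z-\zeta)}\,dV
\end{equation}
with a universal constant $c_d\ne0$. Take $\xi=T(\bar\zeta-\bar z)$ and let $T\to\infty$. The integral tends to $c_ds(z)\kappa(z,z)$.

It remains to see that $\kappa(z,z)=J(z)$. Both sides vanish if the $\nabla g_j(z)$ are dependent. Otherwise they span the conormal space, and $u_i\equiv\sum_lu_i(\tau_l)\bar\tau_l$ modulo this space.
\end{proof}

\subsection{Restriction and extension}
Let $\|\cdot\|_\can$ be the quotient of the norm for which the monomials are orthonormal, and put $\|s\|_\infty=\sup_X|s|/\max_i|x_i|^D$. These two norms are needed only in Section 6.

\begin{prop}\label{compare}
For $s\in R_D$ one has
\begin{enumerate}
\item $\|s\|_X^2\le C\delta\,\|s\|^2$,
\item $\|Js\|\le C^\delta\,\Gamma\,\|s\|_X$,
\item $\|Js\|_\can\le C^\delta D^C\,\Gamma\,\|s\|_\infty$ if $D\ge\delta$.
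\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $P$ represent $s$. The mean value inequality for $P(w)e^{-\bar z\cdot(w-z)}$ bounds $|P(z)|^2e^{-|z|^2}$ by $C$ times the integral of $|P(w)|^2e^{-|w|^2}$ over $B(z,1)$. Integrate over $z\in\widehat X$ and use \eqref{vol} and \eqref{polar}. This gives $D!\,\|s\|_X^2\le C\delta\,D!\,\|P\|^2$.

(2) Take $\xi=\bar\zeta$. By Lemma \ref{formula} and \eqref{kernel}, the entire function
\[
 z\longmapsto\int_{\widehat X}s(\zeta)\,\kappa(z,\zeta)\,e^{\bar\zeta\cdot z-|\zeta|^2}dV
\]
agrees with $Js$ on the cone $\widehat X$. So does its homogeneous part of degree $D+\nu$. Write $\kappa=\sum_{|\alpha|\le\nu}z^\alpha\kappa_\alpha(\zeta)$. Then $|\kappa_\alpha|\le c_\alpha|\zeta|^{\nu-|\alpha|}$ with $\sum c_\alpha\le C^\delta\Gamma$, and this homogeneous part is $\sum z^\alpha P_\alpha$, where
\[
 P_\alpha(z)=\frac1{q!}\int_{\widehat X}s\,\kappa_\alpha\,(\bar\zeta\cdot z)^qe^{-|\zeta|^2}dV,\qquad q=D+\nu-|\alpha| .
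\]
The Bombieri product of $(\bar\zeta\cdot z)^q$ with $P_\alpha$ is $\overline{P_\alpha(\zeta)}$. Hence \eqref{polar} and the Cauchy--Schwarz inequality give
\[
 \|P_\alpha\|^2\le\frac{c_\alpha}{q!}\int_{\widehat X}|s|\,|\zeta|^{q-D}|P_\alpha|\,e^{-|\zeta|^2}dV
 \le c_\alpha(N_q/N_D)^{1/2}\|s\|_X\|P_\alpha\|_X .
\]
Since $N_q/N_D\le(1+\nu)^d$, part (1) yields $\|P_\alpha\|\le C^\delta c_\alpha\|s\|_X$. Now sum over $\alpha$.

(3) Take $\xi_i=\bar\zeta_i^D(z_i^D-\zeta_i^D)/(z_i-\zeta_i)$. Again $c_d^{-1}\int\xi^*\Xi_z$ is an entire function which extends $Js$. Let $\max|z_i|\le1$ and put $\rho=\max(1,|\zeta_0|,\dots,|\zeta_n|)$. Then $|\bar\partial\xi_i|\le CD^2\rho^{2D}$ and $\operatorname{Re}\xi\cdot(z-\zeta)\le C+\rho^D-\rho^{2D}$. As $\nu\le nD$, the integrand is at most
\[
 C^\delta D^C\Gamma\|s\|_\infty\,\rho^{CD}e^{\rho^D-\rho^{2D}}dV\le C^\delta D^C\Gamma\|s\|_\infty\,e^{-\rho^2/2}dV .
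\]
By \eqref{vol}, $\int_{\widehat X}e^{-\rho^2/2}dV\le C\delta$. Parseval's formula on the unit torus now bounds the homogeneous part of degree $D+\nu$.
\end{proof}

\section{The determinant at an infinite place}
We estimate $\|\mathbf e_D(u)\|_X$ by following the path \eqref{path}.

\subsection{Variation of the weight}
\begin{lemma}\label{variation}
Let $\Phi_t=(\Psi+t\Psi')^{1/k}$, $0\le t\le1$, be weights of level $k$ which are definite for $t>0$, where $\Psi'$ is also a sum of squared moduli of forms of degree $k$. Then $\Phi_t^k\omega_t$ is non-decreasing in $t$. Moreover, for $t>0$ there are functions $\theta_t\ge0$ on $X_{\rm reg}$ with $\int\theta_t\,\omega_t^d=dk\,E(t)$ and the following property. If $V\subset R_D$ has Bergman function $B_t$ and $\mathbf v$ generates $\det V$, then
\[
 \frac d{dt}\log\|\mathbf v\|_{\Phi_t}=\frac N2\int_XB_t\bigl(\theta_t-(D+dk)\dot\phi_t\bigr)\,\omega_t^d .
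\]
\end{lemma}
\begin{proof}
Write $\Phi_t^k=Q_t\circ\iota$, where $\iota$ is the Veronese map and $Q_t$ is a non-decreasing family of hermitian forms. Up to a constant factor, the value of $\Phi_t^k\omega_t$ on a tangent vector $v$ at $x$ is $\min_{c\in\C}Q_t(d\iota(v)+c\,\iota(x))$. This is non-decreasing in $t$.

Hence $\partial_t\omega_t^d=(\theta_t-dk\,\dot\phi_t)\omega_t^d$ with $\theta_t\ge0$. The integral of the left hand side is zero, since $\int\omega_t^d=\delta$. Finally, the logarithmic derivative of the Gram determinant is the trace of the derivative of the Gram matrix in an orthonormal basis.
\end{proof}

\subsection{The projected weight}
From now on $D\ge2\delta$ and $|u|=1$. For admissible $u$ put
\[
 \Omega(u)=\int_{\PP^d}\log\frac{|\Delta_u(y')|}{|a(u)|^{2\delta-2}} .
\]
Here and below, integrals over $\PP^d$ are taken at unit vectors $y'$, for the invariant probability measure.

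\begin{lemma}\label{endpoint}
Let $u$ be admissible and let $\Phi_0$ be as in \eqref{path}. Then
\[
 \tfrac N2\,\Omega(u)-C\delta D^d(\lambda(u)+\delta)\le\log\|\mathbf v_D(u)\|_{\Phi_0}+\delta\,\Pi(D)\le C\delta D^d(\lambda(u)+\delta).
\]
\end{lemma}
\begin{proof}
Let $\eta_1,\dots,\eta_\delta$ be the roots of $f_u(y',T)=\sum a_l(y')T^{\delta-l}$. For $P\in\C[y]_D$ we have
\[
 \|P(u)\|_{\Phi_0}^2=N\int_{\PP^d}\sum_i|P(y',\eta_i)|^2 .
\]
For $j<\delta$ consider the monic polynomial $b_j(T)=a_0^{-1}\sum_{l\le j}a_lT^{j-l}$. At a root $\eta$ we have $|b_j(\eta)|\le L(f_u)/|a_0|$. This is clear if $|\eta|\le1$. Otherwise it follows from $a_0b_j(\eta)=-\sum_{l>j}a_l\eta^{j-l}$. By \eqref{Lf},
\[
 \sum_i|b_j(\eta_i)|^2\le e^b,\qquad b=2\lambda(u)+C\delta\ge0 .
\]
Let $w_j(y')$ be the squared distance in $\C^\delta$ from $(\eta_i^j)_i$ to the span of the lower powers. Then $w_j\le e^b$. By Vandermonde's formula, $\sum_j\int\log w_j=\Omega(u)$.

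Filter the span of the monomials in $\mathbf v_D(u)$ by the degree in $y_{d+1}$. The $j$-th graded piece is $\C[y']_{D-j}$, and its subquotient norm satisfies
\[
 N\int w_j|p|^2\le\|p\|_{(j)}^2\le Ne^b\int|p|^2 .
\]
Let $G_j$ be the Gram determinant of the monomials for this norm, so that $\|\mathbf v_D(u)\|_{\Phi_0}^2=\prod G_j$. Let $G_j^0$ be the one for $N\int|p|^2$. Then $G_j\le e^{bN}G_j^0$.

For a lower bound, diagonalize $\int w_j|p|^2$ in an orthonormal basis $(p_l)$ for $\int|p|^2$. By unitary invariance $\sum|p_l|^2=N_{D-j}$. So Jensen's inequality gives
\[
 \log\frac{G_j}{G_j^0}\ge\sum_l\log\int w_j|p_l|^2\ge N_{D-j}\int\log w_j\ge N\Bigl(\int\log w_j-b\Bigr).
\]
Finally, by \eqref{Pi},
\[
 \log G_j^0=-2\Pi(D-j)+N_{D-j}\log(N/N_{D-j})=-2\Pi(D)+O(\delta D^d).
\]
Summing over $j$ proves both inequalities.
\end{proof}

\subsection{The Fubini--Study weight}
\begin{prop}\label{local}
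Put $Z(u)=\log\|\mathbf e_D(u)\|_X+M\,m(F)+\delta\,\Pi(D)$.
\begin{enumerate}
\item If $u$ is admissible, then $Z(u)\ge\frac N2\Omega(u)-C\delta D^d(\lambda(u)+\delta)$.
\item For every $u$ with $|u|=1$ one has $Z(u)\le C\delta^2D^d(1+\Lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u$ be admissible. Apply Lemma \ref{variation} to the path \eqref{path} and to $\mathbf v=\mathbf v_D(u)$. Put
\[
 W(t)=\int_X(1-B_t)\,\dot\phi_t\,\omega_t^d .
\]
By \eqref{B} and \eqref{ranks},
\begin{equation}\label{W}
 0\le W(t)\le\min\Bigl(E(t),\ \frac{d\,\delta^2}D\sup_X\dot\phi_t\Bigr).
\end{equation}
Also $0\le\int B_t\theta_t\,\omega_t^d\le d\,E(t)$, so that
\[
 \frac d{dt}\log\|\mathbf v\|_{\Phi_t}=\frac{(D+d)N}2\bigl(W(t)-E(t)\bigr)+O\bigl(NE(t)\bigr).
\]
We integrate over $[0,1]$, where $\|\mathbf v\|_{\Phi_t}$ is smooth and positive, and use Lemma \ref{energy}. By Lemma \ref{covariant},
\[
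 \log\|\mathbf e_D(u)\|_X+M\,m(F)=\log\|\mathbf v\|_X+M\lambda(u).
\]
As $M-\frac{(D+d)N}{d+1}=O(\delta D^d)$, we obtain
\begin{equation}\label{Z}
 Z(u)=\log\|\mathbf v\|_{\Phi_0}+\delta\,\Pi(D)+\frac{(D+d)N}2\int_0^1W(t)\,dt+O\bigl(\delta D^d\lambda(u)\bigr).
\end{equation}
Since $W\ge0$, Lemma \ref{endpoint} gives (1).

For (2) we average over the sphere $|u|=1$, on which almost every $u$ is admissible. Put $\psi_t=\Phi_t/|x|^2$ and
\[
 A(u)=\int_X\psi_0^{-d-1/2}\,\omega^d .
\]
For a fixed unit vector $x$, the random vector $(u_0(x),\dots,u_d(x))$ has a bounded density on the unit ball of $\C^{d+1}$, independent of $x$. The function $|y'|^{-2d-1}$ is integrable there. Hence $\EE A\le C\delta$. We use this in two ways.

First, $\psi_t\ge\max(t,\psi_0)$ and $\dot\phi_t\le\psi_t^{-1}\le t^{-1}$. By Lemma \ref{variation}, $\omega_t\le\psi_t^{-1}\omega$. It follows that $E(t)\le t^{-1/2}A(u)$, and so $\EE\lambda\le C\delta$. Use the first bound in \eqref{W} for $t\le(\delta/D)^2$ and the second for larger $t$. This gives
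\[
 \EE\int_0^1W\,dt\le C\,\frac{\delta^2}D\Bigl(1+\log\frac D\delta\Bigr).
\]

Secondly, let $\rho^2=\min_X\psi_0$ be attained at the unit vector $x$. At the points $x+z$ with $z\perp x$ and $|z|<\rho$ we have $\psi_0\le4\rho^2$. By \eqref{mean} and \eqref{omegabeta}, those which lie on $X$ have $\omega^d$-measure at least $2^{-d-1}\rho^{2d}$. Thus $\rho^{-1}\le CA(u)$. For every $t$ the function $\dot\phi_t$ is maximal at $x$, so $\int_0^1\sup\dot\phi_t\,dt=\log\rho^{-2}$. By \eqref{W} and Jensen's inequality,
\[
 \EE\int_0^1W\,dt\le C\,\frac{\delta^2}D(1+\log\delta).
\]

Inserting these bounds and Lemma \ref{endpoint} into \eqref{Z}, we get $\EE Z\le C\delta^2D^d(1+\Lambda)$. By Lemma \ref{covariant} and \eqref{mahler}, $\sup Z\le\EE Z+C\delta^2D^d$.
\end{proof}

\section{A uniform arithmetic Hilbert--Samuel theorem}
Now $X$ is defined over $K$. We enlarge $K$ whenever convenient. In particular we assume that the coefficients of $F$ generate $\OK$.

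\subsection{A projection of the integral model}
\begin{lemma}\label{roots}
Let $S\subset\mathbb A^m_{\OK}$ be a closed subset which has codimension at least two in the generic fibre and contains no closed fibre. Let $g\in K[t_1,\dots,t_m]$ be non-zero. Then, after a finite extension of $K$, there is an $m$-tuple of roots of unity at which $g$ does not vanish and which defines a section disjoint from $S$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$ the set $S$ is empty.

Project to the first coordinate. The points of $\mathbb A^1_{\OK}$ whose whole fibre lies in $S$ form a closed set $S_1$. It misses the generic fibre and contains no closed fibre, so it is a finite set of closed points. A root of unity $\zeta$ of large prime order avoids $S_1$, because its reductions in the finitely many characteristics concerned have the same order. For all but finitely many $\zeta$, the slice of $S$ by $t_1=\zeta$ still has codimension at least two in the generic fibre, and $g(\zeta,\cdot)\ne0$. Apply the induction hypothesis to this slice.
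\end{proof}

We apply the lemma to the space of tuples $(u_0,\dots,u_n)$ of linear forms. For $S$ we take the locus where $u_0,\dots,u_{d+1}$ have a common zero on $\cX$. It is closed and has codimension at least two in each fibre. We obtain linearly independent forms $u_0,\dots,u_n$, all of whose coefficients are roots of unity, such that
\begin{itemize}
\item $u_0,\dots,u_{d+1}$ have no common zero on $\cX$,
\item $u^{(j)}=(u_0,\dots,u_d,u_j)$ is admissible for every $j>d$.
\end{itemize}
Put $u=u^{(d+1)}$, $f=f_u$, $f'=\partial f/\partial y_{d+1}$ and $\cT=\OK[y]/(f)$. Let $J$ be the Jacobian of Section 3.2 for the forms $g_j(x)=f_{u^{(j)}}(u^{(j)}(x))$. It has coefficients in $\OK$. By \eqref{Lf} and \eqref{height}, the corresponding constants satisfy $\langle\log\Gamma_\sigma\rangle\le Ch$.

\begin{lemma}\label{conductor}
The substitution $y_i\mapsto u_i$ embeds $\cT$ in $\cR$, and $f'\cR\subset\cT$. Neither $f'$ nor $J$ is a zero divisor in $R$.
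\end{lemma}
\begin{proof}
The hypersurface $F=0$ is flat over $\OK$, so it is the closure of its generic fibre. Hence in every characteristic $F$ vanishes only at tuples with a common zero on $\cX$. By \eqref{fu} and the choice of $u$, the form $f$ is non-zero modulo every prime. So $\cT$ is torsion free.

By admissibility, $\cT_K\to R$ is an injection of torsion free $K[y']$-modules of rank $\delta$. Thus $\cR$ lies in the total ring of fractions of $\cT$. It is finite over $\cT$, because $u_0,\dots,u_{d+1}$ have no common zero on $\cX$.

The inclusion $f'\cR\subset\cT$ can be checked over the strict henselization $\mathcal O$ of $\OK$ at each prime. The vectors $v\in\mathcal O^{d+2}$ for which $f(v)$ is a unit generate $\mathcal O^{d+2}$. So it suffices to treat $\partial_vf$ for such $v$. After a change of coordinates and multiplication by a unit, $f$ is monic in $y_{d+1}$ and $\partial_vf=\partial f/\partial y_{d+1}$. For $s\in\cR$, Lagrange interpolation then gives
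\[
 s\,\partial_vf=\sum_{j<\delta}\operatorname{Tr}(s\,b_j)\,y_{d+1}^{\delta-1-j},
\]
with $b_j$ as in the proof of Lemma \ref{endpoint}. The traces lie in the normal ring $\mathcal O[y']$.

Finally $\Delta_u$ lies in the ideal $(f,f')$ of $K[y]$, and it is not a zero divisor in $R$. Hence neither is $f'$. The same holds for the derivatives $\partial f_{u^{(j)}}/\partial y_{d+1}$, and $J$ is a non-zero constant times their product.
\end{proof}

\subsection{The main result}
\begin{theo}\label{main}
Let $X\subset\PP^n_K$ be reduced of pure dimension $d$, with $1\le d<n$, of degree $\delta$ and height $h$. Put
\[
 G(D)=\frac h{(d+1)!}D^{d+1}-\frac\delta{4(d-1)!}D^d\log D .
\]
Then for every $D\ge1$
\[
 -C\delta D^d(h+\delta\Lambda)\le\hH_X(D)-G(D)\le C\delta D^dh,
\]
where $C$ depends only on $n$. The same inequalities hold for $\hH'_X(D)$.
\end{theo}
\begin{rem}
\begin{enumerate}
\item Let $X\subset\PP^{d+1}$ be a hypersurface. Its ideal in degree $D\ge2\delta$ has as a basis the products of its equation with $M$ monomials. So $\hH_X(D)/h\to M$ when $h\to\infty$ with $\delta$ and $D$ fixed. For $\delta\ge2d+2$ one has $\frac{D^{d+1}}{(d+1)!}-M\ge\frac{\delta D^d}{2(d+1)!}$. Hence the term $\delta D^dh$ cannot be improved, and the relative error can be of order $\delta/D$.
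\item Omitting the factor $N$ from $\|\cdot\|_X^2$ adds $\frac12\dim R_D\log N$ to $\hH'_X(D)$. This reverses the sign of the logarithmic term, which becomes the one found by Gillet and Soul\'e \cite{GS} for smooth $X$.
\item One may replace the Bombieri norm by the $L^2$-norm on $\PP^n$, or by the John norm of the supremum norm. These differ from it by a factor at most $(2D)^C$, so $\hH_X(D)$ changes by $O(\delta D^d\log2D)$.
\end{enumerate}
\end{rem}
\begin{proof}
By Proposition \ref{compare}(1) and Lemma \ref{slope}, $\hH_X(D)\le\hH'_X(D)+C\delta^2D^d$. So it suffices to prove the upper bound for $\hH'_X$ and the lower bound for $\hH_X$.

\emph{Small degrees.} Let $\Sigma\subset X(\overline K)$ be a finite set such that the evaluations at its points form a basis of the dual of $R_D\otimes\overline K$. Both norms dominate $|s(x)|/|x|^D$, the second by Lemma \ref{bergman}. Hadamard's inequality therefore gives
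\begin{equation}\label{eval}
 \max\bigl(\hH_X(D),\hH'_X(D)\bigr)\le D\sum_{x\in\Sigma}h(x),
\end{equation}
where $h(x)$ is the Fubini--Study height of the point $x$.

Let $X_i$ be the geometric components of $X$ and let $\epsilon>0$. By Zhang's theorem on successive minima \cite[Theorem 5.2]{Z1}, the points of height at most $h(X_i)/\deg X_i+\epsilon$ are dense in $X_i$. Choose $\Sigma$ among these points. At most $N\deg X_i$ points of $\Sigma$ lie on $X_i$, so letting $\epsilon\to0$ we get $\hH'_X(D)\le DNh$. Also $\hH_X(D)\ge0$, because monomials have norm at most one. For $D<(n+2)\delta$ we have $|G(D)|\le C\delta D^dh$, and the theorem follows in this range.

\emph{The lattice $\cT_D$.} Let $D\ge2\delta$ and give $\cT_D$ the norms $\|\cdot\|_X$. Its determinant is generated by $\mathbf e_D(u)$. At every embedding $|\sigma u|=\sqrt{(d+2)(n+1)}$. Put $u_\sigma=\sigma u/|\sigma u|$. Lemma \ref{covariant}, together with \eqref{height}, \eqref{Pi} and \eqref{ranks}, gives
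\begin{align*}
 \adeg\cT_D&=M(h-\delta\sigma_d)+\delta\,\Pi(D)-\langle Z(u_\sigma)\rangle+O(\delta^2D^d)\\
 &=G(D)-\langle Z(u_\sigma)\rangle+O(\delta D^dh).
\end{align*}
The numbers $\langle\lambda(u_\sigma)\rangle$ and $\langle\log|\sigma a(u)|\rangle$ are non-negative, the second because $a(u)$ is a non-zero algebraic integer. Their sum is $h+O(\delta)$, so both are $O(h)$.

The form $\Delta_u$ is non-zero and has integral coefficients. Evaluating it at a suitable tuple of roots of unity and using \eqref{mahler}, we find $\langle\int\log|\sigma\Delta_u|\rangle\ge-C\delta^2$. The quotient $\Delta_u/a(u)^{2\delta-2}$ is unchanged by scaling $u$. Hence $\langle\Omega(u_\sigma)\rangle\ge-C\delta h$. Proposition \ref{local} now yields
\begin{equation}\label{TD}
 -C\delta D^d(h+\delta\Lambda)\le\adeg\cT_D-G(D)\le C\delta D^dh .
\end{equation}

\emph{Large degrees.} Let $D\ge(n+2)\delta$. Changing $D$ by at most $n\delta$ changes $G(D)$ by $O(\delta D^dh)$. By Lemma \ref{conductor} we have injections
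\[
 \cT_{D-\nu}\xrightarrow{\ J\ }\cR_D\xrightarrow{\ f'\ }\cT_{D+\delta-1}.
\]
For the first, give $\cR_D$ the quotient norms, so that it is spanned by elements of norm at most one. Proposition \ref{compare}(2) and Lemma \ref{slope} give
\[
 \adeg\cT_{D-\nu}\le\hH_X(D)+C\delta D^dh .
\]
For the second, use $\|\cdot\|_X$ on both sides. By \eqref{Lf} its norm is at most $C^\delta e^{m(\sigma F)}$. The target is spanned by the monomials in the $u_i$, which have norm at most $C^D$. The cokernel has rank at most $r_{D+\delta-1}-r_D=O(\delta^2D^{d-1})$. Lemma \ref{slope} gives
\[
 \hH'_X(D)\le\adeg\cT_{D+\delta-1}+C\delta D^dh .
\]
Together with \eqref{TD}, these two inequalities prove the theorem.
\end{proof}

\begin{cor}\label{range}
For $D\ge2\delta$ one has
\[
 \hH_X(D)=\frac h{(d+1)!}D^{d+1}\Bigl(1+O\Bigl(\frac\delta D\log\frac D\delta\Bigr)\Bigr).
\]
\end{cor}
\begin{proof}
Use \eqref{hlow} and the bound $\log D\le C\delta\log(D/\delta)$.
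\end{proof}

Zhang \cite{Z1} proved that the essential minimum of $X$ is at least $h/((d+1)\delta)$. We obtain an effective version, with a degree bound which is linear in $\delta$ and independent of $h$ and $K$.

\begin{cor}
Let $X$ be geometrically irreducible and let $0<\epsilon\le\frac12$. The points $x\in X(\overline K)$ with
\[
 h(x)\le(1-\epsilon)\frac h{(d+1)\delta}
\]
lie on a hypersurface of degree at most $C\delta\epsilon^{-1}\log(1/\epsilon)$ which does not contain $X$.
\end{cor}
\begin{proof}
If there is no such hypersurface of degree $D$, the set $\Sigma$ in \eqref{eval} can be chosen among these points. As $\#\Sigma\le\delta N$, we get
\[
 \hH_X(D)\le(1-\epsilon)\Bigl(1+\frac dD\Bigr)^d\frac h{(d+1)!}D^{d+1}.
\]
This contradicts Corollary \ref{range} once $D/\delta$ exceeds a suitable multiple of $\epsilon^{-1}\log(1/\epsilon)$.
\end{proof}

\section{The normalized height}
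For a weight $\Phi$, let $h_\Phi$ be the height of $\cX$ when $\mathcal O(1)$ has the metric $|s|^2/\Phi$ at all infinite places. Along a path of weights one has $\partial_th_{\Phi_t}=\frac{d+1}2\langle E(t)\rangle$ (see \cite[\S3.2]{BGS}). Multiplying $\Phi$ by a function with values in $[e^{-c},e^c]$ changes $h_\Phi$ by $O(c\delta)$. The normalized height $\hat h\ge0$ of $X$ is the limiting value for $\Phi=\max|x_i|^2$. Thus $h=\hat h+O(\delta)$.

Put $\hH^\can_X(D)=\adeg(\cR_D,\|\cdot\|_\can)$. This is the height of the degree $D$ part of the ideal of $X$ in the monomial basis. It agrees with the normalized Hilbert function of \cite{PS} up to $O(\delta D^d\log2D)$.

\begin{theo}\label{canonical}
For $X$ as in Theorem \ref{main} and every $D\ge1$,
\[
 \Bigl|\hH^\can_X(D)-\frac{\hat h}{(d+1)!}D^{d+1}\Bigr|\le C\delta D^d\bigl(\hat h+\delta(1+\Lambda)+\log D\bigr).
\]
\end{theo}
\begin{rem}
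The line $x_0=x_1$ in $\PP^2$ has $\hat h=0$ and $\hH^\can_X(D)=\frac12\log(D+1)!$. So the term $\log D$ is necessary.
\end{rem}
\begin{proof}
The norms $\|\cdot\|$ and $\|\cdot\|_\can$ differ by a factor at most $C^D$. For $D<(n+2)\delta$ the claim therefore follows from Theorem \ref{main}.

Put $\Psi_1=|x|^2$, and $\Psi_k=\sum|x_i|^{2k}+(n+1)^{-k}|x|^{2k}$ for $k\ge2$. The weights $\Psi_k^{1/k}$ are definite, and
\begin{equation}\label{Psi}
 \max|x_i|^{2k}\le\Psi_k\le(n+2)\max|x_i|^{2k}.
\end{equation}
Let $D\ge2\delta$ and let $k$ be a power of two with $2\le k<2D$. Join each of $\Psi_{k/2}^2$ and $\Psi_k$ linearly to their sum. Both paths are of the kind considered in Lemma \ref{variation}, with level $k$, and along them $0\le\dot\phi_t\le C/k$.

Take $V=R_D$. Lemma \ref{bergman} gives $B_t\le1+Ck/D$. Since $\dim R_D\ge r_D$, it follows from \eqref{ranks} that
\[
 \int_X|1-B_t|\,\omega_t^d\le C\delta(k+\delta)/D .
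\]
By Lemma \ref{variation},
\[
 \frac d{dt}\Bigl(\adeg(\cR_D,\|\cdot\|_{\Phi_t})-\frac{DN}{d+1}h_{\Phi_t}\Bigr)=O\Bigl(\delta D^d\Bigl(1+\frac\delta k\Bigr)\Bigr).
\]
The sum of these errors over all $k$ is $O(\delta D^d(\delta+\log D))$. Let $\Phi=\Psi_k^{1/k}$ for the last value of $k$, which satisfies $D\le k<2D$. By \eqref{Psi}, $h_\Phi=\hat h+O(\delta/D)$. Theorem \ref{main} for $\hH'_X$ now shows that the asserted estimate holds, for all $D\ge2\delta$, with
\[
 \chi(D):=\adeg(\cR_D,\|\cdot\|_\Phi)
\]
in place of $\hH^\can_X(D)$.

By Lemma \ref{bergman} and \eqref{Psi},
\[
 C^{-1}\|s\|_\infty\le\|s\|_\Phi\le\sqrt{\delta N}\,\|s\|_\infty\le D^C\|s\|_\can .
\]
Apply Lemma \ref{slope} to the identity of $\cR_D$ and, using Proposition \ref{compare}(3), to $J:\cR_{D-\nu}\to\cR_D$. For $D\ge(n+2)\delta$ we get
\[
 \chi(D-\nu)-C\delta D^d(h+\log D)\le\hH^\can_X(D)\le\chi(D)+C\delta D^d\log D .
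\]
Since $\nu\le n\delta$, the theorem follows.
\end{proof}

\end{document}
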